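\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Toroidal flips and derived categories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kawamata's theorem that toroidal flips of
orbifolds induce embeddings of derived categories and toroidal flops
induce equivalences.
It uses neither Grothendieck--Serre duality nor any criterion for
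full faithfulness.
\end{abstract}

\section{Introduction}

Let $\cX^- \xleftarrow{p} \cY \xrightarrow{q} \cX^+$ be a toroidal flip or
flop of orbifolds with weights $(a_1,\dots,a_m;b_1,\dots,b_n)$, and put
$a=\sum a_i$ and $b=\sum b_j$.
Kawamata \cite{K1}~Theorem~5.2 proved that the functors $q_*p^*$ and $q_*p^!$
between the derived categories are fully faithful if $a \le b$, and are
equivalences if $a=b$.
Our aim is to prove this theorem more simply (Theorem~\ref{main}).
The proof allows a twist by any invertible sheaf on $\cY$, and it does not
need the Cohen--Macaulay global covers assumed in \cite{K1}.
The reconstruction theorem of \cite{K1}~\S6 is an independent result which
we do not treat; see \cite{IO} for a recent generalization.

Bondal--Orlov \cite{BO}~Theorem~3.6 settled the case of the standard flip,
in which all weights are $1$.
They studied the cone of the counit $q^*q_*p^*u \to p^*u$ by means of the
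semiorthogonal decomposition of a blow-up.
The proof in \cite{K1} transforms invertible sheaves into twisted ideal
sheaves, estimates the degrees of their syzygies, and transforms them back by
the two adjoint functors.

Kawamata later found that a finite range of invertible sheaves is enough.
In \cite{K2}~Theorem~4.2, which also covers pairs, he compared their Ext
groups on the two sides by a vanishing theorem, and concluded by the criteria
of Bridgeland \cite{Br} in terms of spanning classes and Serre functors.
The shortest argument known to us is \cite{K3}~Proposition~3.1, written for
the local model of the standard flop.
There the adjoint functor is obtained from Grothendieck duality, both functors
are evaluated on the invertible sheaves, the adjunction morphism is seen to be
invertible on them because it is so in codimension $1$, and the spanning class
criterion is applied.
Such ranges of sheaves also underlie the theory of windows
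(\cite{BFK}, \cite{HL}), from which another proof for toric flops is deduced
in \cite{CIJS}~\S5.

We take the counit from \cite{BO} and the range of invertible sheaves from
\cite{K2} and \cite{K3}.
Our point is that most of the remaining steps disappear when the two are
combined.
On these sheaves the counit is multiplication by $t^k$, where $t$ is the
equation of the exceptional divisor and $0 \le k < a$.
Its transpose is again multiplication by $t^k$, and $p_*$ makes this
invertible because $k<b$.
Thus $p_*$ inverts the transpose of the counit for every object $u$
(Proposition~\ref{key}).
This one statement gives both full faithfulness and essential surjectivity,
and it passes from the toric to the toroidal case by flat base change.
We construct no adjoint of $q_*p^*$ and calculate no Ext group.
We need no duality theorem on stacks, no argument in codimension $1$,
no semiorthogonal decomposition, and neither of the criteria of \cite{Br}.

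In \S2 we list the general facts that we use.
In \S3 we prove two well known lemmas on the toric model, one by a \v{C}ech
complex and the other by Koszul complexes.
The theorem is proved in \S4.
The ground field is $\mathbb{C}$.


\section{Sheaves on orbifolds}

By an {\it orbifold} we mean a smooth separated Deligne--Mumford stack of
finite type with trivial generic stabilizer.
An orbifold structure in the sense of \cite{K1}~\S2 is an \'etale atlas of
such a stack, and a coherent orbifold sheaf is a coherent sheaf on the stack.

Since we shall pass to completions, let $X$ and $Y$ be more generally regular,
separated, noetherian Deligne--Mumford stacks over $\mathbb{C}$.
We write $D(X)$ for the bounded derived category of coherent sheaves.
The functors $f^*$, $f_*$, $\otimes$ and $\sHom$ are always derived.
By regularity every $u \in D(X)$ is a perfect complex.
Hence $u^{\vee}=\sHom(u,\cO_X)$ satisfies $u^{\vee\vee}\cong u$ and
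$\sHom(u,v) \cong u^{\vee}\otimes v$, and commutes with pull-backs.

If $f: Y \to X$ is proper, then $f_*$ sends $D(Y)$ to $D(X)$, is right
adjoint to $f^*$, commutes with flat base change, and satisfies the projection
formula $f_*(f^*u \otimes c) \cong u \otimes f_*c$
(see \cite{Ol} for coherence and \cite{HR} for the rest).


\section{Toric model}

We fix positive integers $a_1,\dots,a_m,b_1,\dots,b_n$ with $m,n \ge 1$, and
an integer $d \ge 0$.
As above, $a=\sum a_i$ and $b=\sum b_j$.
We describe the toric flip by homogeneous coordinates as in \cite{CIJS}~\S4.

\begin{Defn}
We grade the polynomial rings
\[
\begin{split}
&R=\mathbb{C}[x_1,\dots,x_m,y_1,\dots,y_n,z_1,\dots,z_d] \\
&S=\mathbb{C}[\xi_1,\dots,\xi_m,\eta_1,\dots,\eta_n,z_1,\dots,z_d,t]
\end{split}
\]
by $\mathbb{Z}$ and $\mathbb{Z}^2$, respectively.
The variables $z_l$ have degree zero, and
\[
\begin{split}
&\deg x_i=a_i, \quad \deg y_j=-b_j, \\
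&\deg \xi_i=(a_i,0), \quad \deg \eta_j=(0,-b_j), \quad \deg t=(-1,1).
\end{split}
\]
We form the quotient stacks
\[
\begin{split}
&X^-=[(\Spec R \setminus \{x=0\})/G_m] \\
&X^+=[(\Spec R \setminus \{y=0\})/G_m] \\
&Y=[(\Spec S \setminus (\{\xi=0\} \cup \{\eta=0\}))/G_m^2].
\end{split}
\]
The weighted blow-ups $p: Y \to X^-$ and $q: Y \to X^+$ are given by
\[
p:\ x_i=\xi_i,\ y_j=t^{b_j}\eta_j, \qquad
q:\ x_i=t^{a_i}\xi_i,\ y_j=\eta_j,
\]
together with the first and the second projection $G_m^2 \to G_m$.
The two substitutions induce the same isomorphism $R_0 \to S_{(0,0)}$, so
$p$ and $q$ are morphisms over $X^0=\Spec R_0$.

Let $A$ be the completion of $R_0$ at the origin.
The {\it complete model} is the diagram
$\hat X^- \xleftarrow{p} \hat Y \xrightarrow{q} \hat X^+$ obtained by the flat
base change $\Spec A \to X^0$.
\end{Defn}

The gradings define invertible sheaves $\cO(k)$ on $X^{\pm}$ and $\cO(k,l)$
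on $Y$.
If $E$ denotes the Cartier divisor $\{t=0\}$ on $Y$, then
\begin{equation}\label{pic}
p^*\cO(k)=\cO(k,0), \quad q^*\cO(l)=\cO(0,l), \quad \cO(E)=\cO(-1,1).
\end{equation}
We keep this notation on the complete model.

The following lemmas correspond to \cite{K1}~Lemma~5.8 and
\cite{K2}~Lemma~4.3.
We prove them directly.

\begin{Lem}\label{push}
Let $u \in D(\hat X^-)$ and $0 \le k < b$.
Then both arrows
\[
u \longrightarrow p_*p^*u \xrightarrow{\ t^k\ } p_*(p^*u \otimes \cO(kE))
\]
are isomorphisms.
The same holds for $q$ if $u \in D(\hat X^+)$ and $0 \le k < a$.
\end{Lem}

\begin{proof}
By symmetry, the projection formula and flat base change, it is enough to show
that $t^k: \cO_{X^-} \to p_*\cO_Y(kE)$ is an isomorphism for $0 \le k<b$.
We cover $Y$ by the open substacks $\{\eta_j \ne 0\}$.
Then $p_*\cO_Y(kE)$ is represented by the part of second degree $k$ of the
\v{C}ech complex
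\[
C=\Bigl(\bigoplus_j S[\eta_j^{-1}] \to \dots \to
S[(\eta_1 \cdots \eta_n)^{-1}]\Bigr).
\]
The cohomology of the cone of $S \to C$ has as a basis the monomials in which
every $\eta_j$ has a negative exponent and no other variable does.
Their second degrees are at least $b$.
Since $k<b$, we may replace $C$ by $S$.
Since $k \ge 0$, the part of $S$ of second degree $k$ is
\[
t^k\,\mathbb{C}[\xi,\,t^{b_1}\eta_1,\dots,t^{b_n}\eta_n,\,z]=t^kR. \qedhere
\]
\end{proof}

\begin{Lem}\label{generate}
(1) Every invertible sheaf on $\hat Y$ is isomorphic to some $\cO(r,s)$.

(2) Any $a$ consecutive sheaves $\cO(l-a+1),\dots,\cO(l)$ generate
$D(\hat X^-)$ as a triangulated category.
\end{Lem}

\begin{proof}
Hilbert's syzygy theorem holds, with the usual proof, for the noetherian graded
rings $T=R\otimes_{R_0}A$ and $T=S\otimes_{R_0}A$.
Indeed, let $\mathfrak{m} \subset T$ be the ideal generated by the variables.
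A homogeneous element outside $\mathfrak{m}$ is a unit of the local ring $A$,
so every finitely generated graded module has a minimal graded free resolution.
This resolution is finite, because the Koszul complex of the variables resolves
$T/\mathfrak{m}=\mathbb{C}$ by flatness of $A$.

A coherent sheaf on $\hat Y$ or $\hat X^-$ comes from such a module.
Hence it has a finite resolution by finite sums of sheaves $\cO(r,s)$ or
$\cO(k)$, respectively.
Taking determinants gives (1).

The $x_i$ have no common zero on $\hat X^-$, so their Koszul complex
\[
0 \to \cO(k-a) \to \dots \to \bigoplus_i \cO(k-a_i) \to \cO(k) \to 0
\]
is exact for every $k$.
Its inner terms are sums of sheaves $\cO(k')$ with $k-a<k'<k$.
By ascending and descending induction, $a$ consecutive sheaves generate all
the $\cO(k)$, and (2) follows.
\end{proof}


\section{Toroidal flip and derived categories}

We consider a commutative diagram of proper morphisms
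\[
\begin{CD}
\cY @>{q}>> \cX^+ \\
@V{p}VV @VVV \\
\cX^- @>>> \cX^0
\end{CD}
\]
in which $\cX^0$ is a variety and $\cX^{\pm}$ and $\cY$ are orbifolds.
We assume that there is a smooth closed subvariety $W \subset \cX^0$ of
dimension $d$ with the following properties:

(A) $p$ and $q$ are isomorphisms over $\cX^0 \setminus W$.

(B) For every closed point $w \in W$, the base change of the diagram to
$\Spec \hat{\cO}_{\cX^0,w}$ is isomorphic to the complete model of \S3.

\begin{Thm}\label{main}
Let $M$ be an invertible sheaf on $\cY$.
If $a \le b$, then the functor
\[
F: D(\cX^-) \to D(\cX^+), \qquad Fu=q_*(p^*u \otimes M)
\]
is fully faithful.
If $a=b$, then it is an equivalence.
\end{Thm}

The functors $q_*p^*$ and $q_*p^!$ of \cite{K1}~Theorem~5.2 are the cases
$M=\cO_{\cY}$ and $M=\omega_{\cY/\cX^-}$
(see their definitions in \cite{K1}~Lemma~5.6).
The next remark only translates the hypotheses of that theorem into ours.

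\begin{Rem}
In \cite{K1} the weights are normalized so that any $m+n-1$ of them are
coprime.
Then the stacks $X^{\pm}$ have trivial stabilizers in codimension $1$, that
is, they are the natural orbifolds of their coarse spaces.
The slices $\{\xi_i=\eta_j=1\}$, with the groups
$\mathbb{Z}_{a_i}\times\mathbb{Z}_{b_j}$, are the charts
$U'_{i,j}\times\mathbb{A}^d$ of the orbifold fiber product in \cite{K1}~\S4.
Intrinsically, $Y$ is the normalization of $X^-\times_{X^0}X^+$, being finite
and birational over it, and $\cY$ is the normalization of
$\cX^-\times_{\cX^0}\cX^+$.

An isomorphism as in (B) between the underlying schemes lifts to these stacks.
Indeed, regularity and normalization are compatible with the base change to
the completion.
Moreover, two regular stacks which have the same coarse space and agree with
it in codimension $1$ are isomorphic, since their normalized fiber product is
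proper and birational over each, and \'etale by purity of the branch locus
(cf.\ \cite{FMN}~\S4).
\end{Rem}

For $u \in D(\cX^-)$ and $c \in D(\cY)$, we put
\[
Pu=p^*u \otimes M, \qquad \Psi c=p_*\sHom(c,M).
\]
Thus $F=q_*P$, and $\Psi$ is contravariant.
Let $\epsilon_u: q^*Fu \to Pu$ be the counit of the adjunction between $q^*$
and $q_*$.

\begin{Prop}\label{key}
Assume that $a \le b$.
Then for every $u \in D(\cX^-)$, the morphisms
\[
u \to p_*p^*u \qquad \text{and} \qquad
\Psi(\epsilon_u): \Psi(Pu) \to \Psi(q^*Fu)
\]
are isomorphisms.
\end{Prop}

\begin{proof}
Both morphisms commute with flat base change on $\cX^0$, and their cones have
coherent cohomology.
So we may check the assertion over $\Spec \hat{\cO}_{\cX^0,w}$ for each closed
point $w$.
For $w \notin W$ it is clear by (A).
By (B), we may therefore work on the complete model.
There the first morphism is an isomorphism by Lemma~\ref{push}.

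The objects $u$ for which $\Psi(\epsilon_u)$ is an isomorphism form a
triangulated subcategory of $D(\hat X^-)$.
By Lemma~\ref{generate}, we may write $M=\cO(r,s)$ and assume that
$u=\cO(-r-k)$ with $0 \le k<a$.
Let $L=\cO(s-k)$ on $\hat X^+$.
By (\ref{pic}) we have
\[
Pu=\cO(-k,s)=q^*L \otimes \cO(kE).
\]
Since $k<a$, Lemma~\ref{push} for $q$ says that the morphism
$\theta: L \to q_*Pu=Fu$ adjoint to $t^k: q^*L \to Pu$ is an isomorphism.
As $\epsilon_u \circ q^*\theta=t^k$, it identifies $\epsilon_u$ with $t^k$.
Hence $\sHom(\epsilon_u,M)$ is identified with
\[
t^k: p^*u^{\vee} \to p^*u^{\vee} \otimes \cO(kE).
\]
Since $k<a \le b$, Lemma~\ref{push} for $p$ says that $p_*$ takes this to an
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u,v \in D(\cX^-)$, and consider the maps
\[
\Hom(u,v) \xrightarrow{\ P\ } \Hom(Pu,Pv)
\xrightarrow{\ \circ\,\epsilon_u\ } \Hom(q^*Fu,Pv) \cong \Hom(Fu,Fv).
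\]
The composite sends $f$ to the adjoint of $Pf \circ \epsilon_u$, which is $Ff$.
The first map is bijective because $M$ is invertible and $v \to p_*p^*v$ is an
isomorphism.
The second is bijective because $\Psi(\epsilon_u)$ is an isomorphism and
\[
\Hom(c,Pv) \cong \Hom(p^*v^{\vee},\sHom(c,M)) \cong \Hom(v^{\vee},\Psi c)
\]
functorially in $c \in D(\cY)$.
Therefore $F$ is fully faithful.

If $a=b$, then Proposition~\ref{key} also holds with $p$ and $q$ interchanged.
For $e \in D(\cX^+)$ and $Ge=p_*(q^*e \otimes M)$, it gives
\[
e^{\vee} \cong q_*\sHom(q^*e \otimes M,M) \cong q_*\sHom(p^*Ge,M)
\cong F((Ge)^{\vee}).
\]
Every object of $D(\cX^+)$ is isomorphic to some $e^{\vee}$.
So $F$ is essentially surjective, and hence an equivalence.
\end{proof}


\end{document}
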